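\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\corr}{\operatorname{Corr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
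\newcommand{\eps}{\varepsilon}

\title[Mostly Contracting Skew-Products]{Rates of Mixing for Mostly Contracting\\ Skew-Products over Nonuniformly Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Lipschitz skew-products over nonuniformly expanding maps, with fibres that are \emph{mostly contracting} and \emph{dominated on average} by the base. We prove that there are finitely many physical measures and that each of them, up to a finite period, mixes at the rate of the base, whether polynomial, stretched exponential or exponential. Over such bases, the pointwise contraction hypothesis of Alves and Bahsoun can therefore be replaced by the negativity of a single Lyapunov exponent, and global contraction of the fibres is not needed at all. We apply this to fibres that expand over a neutral fixed point and to projective cocycles over intermittent maps. Two counterexamples show that domination cannot be dropped, and that nonuniform expansion cannot be replaced by an assumption on the decay of correlations of the base.
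\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The statistical behaviour of a partially hyperbolic system depends strongly on the signs of its centre Lyapunov exponents. When they are negative, one expects the centre direction to be no obstacle to mixing, so that the rate is set by the unstable direction alone. We prove this for skew-products whose unstable direction is only nonuniformly expanding.

Bonatti and Viana~\cite{BV} introduced the \emph{mostly contracting} condition, which asks for negative centre exponents on a positive measure subset of every unstable disc, and they deduced that there are finitely many physical measures. Exponential mixing was obtained by Dolgopyat~\cite{D} through coupling and by Castro~\cite{Ca} through inducing; see also~\cite{AM,UVYY}. For independent compositions of Lipschitz maps, Barrientos and Malicet~\cite{BM} proved that the analogous condition makes the annealed Koopman operator quasi-compact. In these works the unstable direction is uniformly expanding, or the driving is independent, and the resulting rates are exponential.

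Slower rates are known when whole fibres are contracted. For uniform contraction we refer to Alves and Pinheiro~\cite{AP}, Ara\'ujo, Galatolo and Pacifico~\cite{AGP} and Kloeckner~\cite{Kl}. The closest result to ours is due to Alves and Bahsoun~\cite{AB}. They study $T(\omega,x)=(f(\omega),g_\omega(x))$, where $f$ preserves a measure $\eta$ and has finitely many inverse branches $\theta_i$, with transfer operator weights $p_i$. They show that $T$ inherits the rate of mixing of $f$ provided that
\begin{equation}\label{eq.AB}
\sum_i p_i(\omega)\log\Lip\bigl(g_{\theta_i(\omega)}\bigr)\le \text{const}<0
\quad\text{for $\eta$-almost every }\omega. \tag{$*$}
\end{equation}
This condition is restrictive in two ways. It involves global Lipschitz constants, so it never holds for diffeomorphisms of a closed manifold. It is also required at almost every $\omega$ and not only in the mean. Over an intermittent map it forces uniform contraction near the neutral fixed point, which is the region responsible for slow mixing.

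We remove both restrictions for base maps with a Gibbs--Markov inducing scheme in the sense of Young~\cite{Y}. We assume the condition of Bonatti and Viana on Lipschitz graphs, and an averaged form of partial hyperbolicity. Theorem~\ref{th.A} gives finitely many physical measures whose basins cover almost every point. Theorem~\ref{th.B} shows that each of them mixes, up to a period, at the rate of the base, with no loss in the polynomial or stretched exponent. Both hypotheses hold when the Lipschitz constants of the fibre iterates have negative exponential growth rate, and this gives the integrated version of~\eqref{eq.AB} in Corollary~\ref{co.C}.

Our assumption on the base is of a different kind from that of~\cite{AB}, where no inducing scheme is required. It is natural to ask whether the theorem of~\cite{AB} holds in its own setting with~\eqref{eq.AB} replaced by $\int\log\Lip(g_\omega)\,d\eta<0$. Theorem~\ref{th.D} shows that it does not: the base can mix polynomially while the skew-product mixes only logarithmically. The same theorem shows that our domination hypothesis cannot be omitted.

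The proof uses the regenerative description of the base due to Zweim\"uller~\cite{Z} and Korepanov~\cite{Ko}, which turns the graph transform into an independent random map on a noncompact space of graphs. Our qualitative study of this random map follows ideas of~\cite{BV,D,BM}. The difficulty in obtaining rates is that a single excursion of length $R$ may expand the fibre by $e^{cR}$, and this factor may have no finite moments. We therefore couple two graphs so that one potential has negative drift at every step. The potential combines the logarithm of their distance, the logarithm of their Lipschitz constants and the lag between their clocks. The rate of mixing is then the tail of the maximum of a random walk. Combining a distance with a Lyapunov function is in the spirit of the weak Harris theorems of~\cite{HMS,DFM}.

The results are stated in Section~\ref{se.setup}. Section~\ref{se.graph} studies the graph transform, Section~\ref{se.phys} constructs the physical measures and Section~\ref{se.DC} obtains the rates. Sections~\ref{se.LSV} and~\ref{se.counter} contain the applications and the counterexamples.

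\part{General Theory}

This part contains the statements and the proofs of the general theorems. The only tail estimate that we need is a standard bound for random walks with negative drift, recorded in the Appendix.

\section{Setup and Main Results}\label{se.setup}

\subsection{Skew-Product Maps}
Let $(\Omega,d_\Omega)$ and $(X,d_X)$ be compact metric spaces, and let
\[
T(\omega,x)=\bigl(f(\omega),g_\omega(x)\bigr)
\]
be a Borel map of $\Omega\times X$. We write $T^n(\omega,x)=(f^n(\omega),g^n_\omega(x))$. The \emph{basin} $B(\mu)$ of a probability measure $\mu$ is the set of points $z$ such that $\frac1n\sum_{j<n}\delta_{T^jz}\to\mu$ weakly.

The first assumption is the usual definition of a nonuniformly expanding map.

\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),series=H]
\item\label{H1} There are a Borel set $Y\subset\Omega$, a probability measure $m$ on $Y$, and at most countably many disjoint Borel sets $Y_i\subset Y$, $i\in I$, of full total measure, with integers $R_i\ge1$ such that $f^{R_i}:Y_i\to Y$ is a bijection. Its inverse $\theta_i$ satisfies, for some $\sigma\in(0,1)$, $\eps_0\in(0,1]$, $C_0\ge1$ and all $i\in I$, $y,y'\in Y$:
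\begin{enumerate}[label=(\alph*)]
\item $\Lip(\theta_i)\le\sigma$, and $\Lip(f^j\circ\theta_i)\le C_0$ for $0\le j<R_i$;
\item $m|_{Y_i}=(\theta_i)_*(J_i\,m)$, with $J_i>0$ and $|\log J_i(y)-\log J_i(y')|\le C_0d_\Omega(y,y')^{\eps_0}$;
\item the function $R$ equal to $R_i$ on $Y_i$ is $m$-integrable.
\end{enumerate}
\item\label{H2} There is $L\ge1$ such that $\Lip(g_\omega)\le L$ for all $\omega$, and
$d_X(g_\omega x,g_{\omega'}x)\le Ld_\Omega(\omega,\omega')$ for all $x\in X$ whenever $\omega,\omega'$ lie in the same set $f^j(Y_i)$, $0\le j<R_i$.
\end{enumerate}

By~\cite{Y}, there is a unique ergodic $f$-invariant probability measure $\eta$ with $m\ll\eta$, and it is equivalent to $\sum_i\sum_{j<R_i}(f^j\circ\theta_i)_*m$. Fix any probability measure $m_X$ of full support on $X$. An invariant probability measure is \emph{physical} if its basin has positive $\eta\times m_X$ measure. This is the usual notion when $\eta$ and $m_X$ are equivalent to volume.

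\subsection{Lyapunov Exponents}
With $B(x,\delta)$ denoting an open ball, set
\[
L_n(\omega,x)=\inf_{\delta>0}\ \sup_{\omega'\in B(\omega,\delta)}\Lip\bigl(g^n_{\omega'}|_{B(x,\delta)}\bigr),
\qquad
L_n(\omega)=\inf_{\delta>0}\ \sup_{\omega'\in B(\omega,\delta)}\Lip(g^n_{\omega'}).
\]
If $X$ is a connected Riemannian manifold and $T^n$ is $C^1$ near the fibre of $\omega$, these are $\|Dg^n_\omega(x)\|$ and its maximum over $x$. The \emph{local} and \emph{global fibre exponents} are
\[
\lambda(\omega,x)=\limsup_{n\to\infty}\frac1n\log L_n(\omega,x),
\qquad
\Lambda=\operatorname*{ess\,sup}_{y\in (Y,m)}\ \limsup_{n\to\infty}\frac1n\log L_n(y).
\]
If $i_1,i_2,\dots$ is the itinerary of $y\in Y$ under $f^R$, then by Kingman's theorem the limit
\[
\chi=\lim_{k\to\infty}\frac{-\log\Lip(\theta_{i_1}\circ\dots\circ\theta_{i_k})}{R_{i_1}+\dots+R_{i_k}}\in(0,\infty]
\]
exists and is constant $m$-almost everywhere. For a piecewise smooth interval map, with $Y$ an interval and $m$ normalised Lebesgue measure, $\chi$ is the Lyapunov exponent of $\eta$. The remaining assumptions are domination on average and mostly contracting fibres.

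\begin{enumerate}[resume*=H]
\item\label{H3} $\Lambda<\chi$.
\item\label{H4} For every Lipschitz map $\gamma:Y\to X$, we have $m\{y:\lambda(y,\gamma(y))<0\}>0$.
\end{enumerate}

Fibre maps that are only $s$-H\"older in $\omega$ are covered by replacing $d_\Omega$ with $d_\Omega^s$, which replaces $\chi$ with $s\chi$.

\subsection{Main Results}
We begin with the physical measures.

\begin{maintheorem}\label{th.A}
Assume \ref{H1}--\ref{H4}. Then $T$ has finitely many physical measures. They are ergodic and have marginal $\eta$. For every $x\in X$ and $\eta$-almost every $\omega$, the point $(\omega,x)$ lies in the basin of one of them.
\end{maintheorem}

To state the rates, fix a row of the following table whose hypothesis holds, and let $\cR$ be the corresponding class of bounded functions $r:[0,\infty)\to[0,\infty)$.
\[
\begin{array}{l|l}
\text{Tail of the return time}&\text{Class }\cR\\ \hline
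m(R>u)=O(u^{-\beta}),\quad \beta>1 & r(u)=O(u^{1-\beta})\\
m(R>u)=O(e^{-cu^\tau}),\quad c>0,\ 0<\tau\le1 & r(u)=O(e^{-c'u^\tau})\text{ for some }c'>0\\
\text{no further assumption}& r(u)\to0\text{ as }u\to\infty
\end{array}
\]
These are the rates known for $f$ itself~\cite{Y,KKM}, and the polynomial one cannot be improved~\cite{S,G}. For $q\in(0,1]$, let $[\,\cdot\,]_q$ be the $q$-H\"older seminorm. For Borel functions on $\Omega\times X$, put
\[
\|\Phi\|_q=\sup|\Phi|+[\Phi]_q,\qquad
\|\Psi\|_{q,X}=\sup|\Psi|+\sup_\omega\,[\Psi(\omega,\cdot)]_q .
\]
The second norm requires no regularity in $\omega$.

\begin{maintheorem}\label{th.B}
Assume \ref{H1}--\ref{H4} and let $\mu$ be a physical measure. There are $p\ge1$ and probability measures $\mu^{(i)}$, $i\in\ZZ/p\ZZ$, with $T_*\mu^{(i)}=\mu^{(i+1)}$ and $\mu=\frac1p\sum_i\mu^{(i)}$, such that the following holds. For every $q\in(0,1]$ there is $r\in\cR$ with
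\[
\left|\int\Phi\cdot\Psi\circ T^n\,d\mu^{(i)}-\int\Phi\,d\mu^{(i)}\int\Psi\,d\mu^{(i+n)}\right|
\le r(n)\,\|\Phi\|_q\|\Psi\|_{q,X}
\]
for all $\Phi$, $\Psi$, $i$ and $n\ge1$.
\end{maintheorem}

If $\mu$ is mixing, or merely ergodic for $T^p$, then every $\mu^{(i)}$ equals $\mu$. The estimate then reads
\begin{equation}\label{eq.DC}
\corr_\mu(\Phi,\Psi\circ T^n):=\left|\int\Phi\cdot\Psi\circ T^n\,d\mu-\int\Phi\,d\mu\int\Psi\,d\mu\right|\le r(n)\,\|\Phi\|_q\|\Psi\|_{q,X}.
\end{equation}

\begin{maincorollary}\label{co.C}
Assume \ref{H1}, \ref{H2}, $\gcd\{R_i\}=1$ and $\Lambda<0$. Then
\begin{enumerate}
\item $T$ has a unique invariant probability measure $\mu$ with marginal $\eta$;
\item $B(\mu)$ contains the fibre of $\eta$-almost every $\omega$, and $B(\mu)=B(\eta)\times X$ if the discontinuities of $T$ project into an $\eta$-null set;
\item for every $q\in(0,1]$, the estimate \eqref{eq.DC} holds with some $r\in\cR$.
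\end{enumerate}
\end{maincorollary}

If $f$ and $\omega\mapsto\Lip(g_\omega)$ are continuous $\eta$-almost everywhere, Birkhoff's theorem gives $\Lambda\le\int\log\Lip(g_\omega)\,d\eta$. This integral is the $\eta$-mean of the left side of~\eqref{eq.AB}. The condition $\Lambda<0$ cannot be relaxed to $\Lambda\le0$, as the product of $f$ with an irrational rotation shows. Our last theorem concerns the other hypotheses.

\begin{maintheorem}\label{th.D}
\leavevmode
\begin{enumerate}
\item There is a skew-product satisfying \ref{H1} with $R\equiv1$, \ref{H2} and \ref{H4}, which has a mixing physical measure without exponential decay of correlations for Lipschitz observables.
\item There is a skew-product satisfying assumptions {\rm(A1), (A2), (A4)} of~\cite{AB} and $\int\log\Lip(g_\omega)\,d\eta<0$, whose base satisfies
\[
\corr_\eta(\varphi,\psi\circ f^n)\le C_q\,n^{-q/7}\|\varphi\|_q\|\psi\|_\infty\quad\text{for all }q\in(0,1),
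\]
and whose unique invariant measure $\mu$ with marginal $\eta$ satisfies
$\corr_\mu(\Phi,\Phi\circ T^n)\ge c(\log n)^{-4}$ for some Lipschitz $\Phi$, some $c>0$ and infinitely many $n$.
\end{enumerate}
\end{maintheorem}

\section{Random Graph Transform}\label{se.graph}

We assume \ref{H1}--\ref{H4} until the end of Section~\ref{se.DC}. The letter $r$ denotes an element of $\cR$ that may change from line to line. The class $\cR$ contains the decaying exponentials, and it is stable under sums, positive multiples and linear changes of variable.

\subsection{Independent Symbols}
Let $\cA$ be the set of nonempty finite sequences $a=i_1\dots i_k$ in $I$. We call them \emph{symbols}, and set $\theta_a=\theta_{i_1}\circ\dots\circ\theta_{i_k}$ and $R_a=R_{i_1}+\dots+R_{i_k}$. The next lemma comes from~\cite{Z,Ko}. We give the proof because we need all the weights to be positive.

\begin{lemma}\label{le.iid}
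There is a probability vector $(\pi_a)_{a\in\cA}$ with all $\pi_a>0$ and $m=\sum_a\pi_a(\theta_a)_*m$. Under this vector, $R_a$ has finite mean $\bar R$ and satisfies the same tail hypothesis as $R$, possibly with a smaller $c$.
\end{lemma}

\begin{proof}
Fix $K_0$ with $\sigma^{\eps_0}K_0+C_0<K_0$. Let $\mathcal C$ be the set of probability densities $\psi$ on $(Y,m)$ with $[\log\psi]_{\eps_0}\le K_0$. They satisfy $1/C_1\le\psi\le C_1$ for a constant $C_1$. For $\psi\in\mathcal C$ we have
\[
\psi m=\sum_ic_i\,(\theta_i)_*(\psi_im),\qquad c_i=\int_{Y_i}\psi\,dm\in(0,C_1m(Y_i)],\qquad \psi_i=c_i^{-1}J_i\cdot\psi\circ\theta_i ,
\]
and $[\log\psi_i]_{\eps_0}\le\sigma^{\eps_0}K_0+C_0$. For $0<\zeta<1/C_1$ we have $[\log(\psi_i-\zeta)]_{\eps_0}\le[\log\psi_i]_{\eps_0}/(1-\zeta C_1)$. Hence there is a fixed $\zeta>0$ such that $\psi_i=\zeta+(1-\zeta)\psi_i'$ with $\psi'_i\in\mathcal C$.

Start from $\psi=1$ and repeat this splitting on each $\psi_i'$. After $k$ rounds the remainder has mass $(1-\zeta)^k$, so we obtain $m=\sum_a\pi_a(\theta_a)_*m$. Here $\pi$ is the law of $i_1\dots i_k$, where $k$ is geometric with parameter $\zeta$ and independent of a sequence $(i_j)$, and the conditional probability of $i_j=i$ given the preceding terms lies in $(0,C_1m(Y_i)]$. Thus $\bar R\le C_1\zeta^{-1}\int R\,dm$ and
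\[
\pi(R_a>u)\le C_1\sum_{k\ge1}\zeta(1-\zeta)^{k-1}k\,m(R>u/k),
\]
which settles the polynomial case. In the second row of the table, take $s>0$ so small that $1+C_1\int(e^{sR^\tau}-1)\,dm<(1-\zeta)^{-1}$. Since $R_a^\tau\le\sum_jR_{i_j}^\tau$, we get $\sum_a\pi_ae^{sR_a^\tau}<\infty$.
\end{proof}

Let $\PP$ be the law of a sequence $\ba=(a_0,a_1,\dots)$ of independent symbols with distribution $\pi$, and let $S$ be the shift. A \emph{word} $w$ is a finite sequence of symbols, and $\theta_w$, $R_w$ are defined by composition and addition. We write
\[
w_k=a_0\dots a_{k-1},\qquad t_k=R_{w_k}.
\]
The limit $y(\ba)=\lim_k\theta_{w_k}(y_0)$ does not depend on $y_0\in Y$. Taking $y_0$ with law $m$ and independent of $\ba$, we see that $y(\ba)$ has law $m$. Almost surely $y(\ba)=\theta_{w_k}(y(S^k\ba))$ for all $k$, so the itinerary of $y(\ba)$ is the concatenation of the $a_k$.

We shall sometimes build $\ba$ in steps. Each step draws a fixed number of fresh independent symbols and retains some of them. The decision to retain a symbol is always made before it is drawn, so the retained symbols form a sequence with law $\PP$.

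\subsection{Lipschitz Graphs}
Let $\cG$ be the space of Lipschitz maps $\gamma:Y\to X$, which we call \emph{graphs}, with the uniform distance $d$. Put
\[
U(\gamma)=\log\max\{1,\Lip(\gamma)\},\qquad \cG_K=\{U\le K\}.
\]
Each $\cG_K$ is compact. For a word $w$, define the \emph{graph transform}
\[
(\Gamma_w\gamma)(y)=g^{R_w}_{\theta_wy}\bigl(\gamma(\theta_wy)\bigr),
\]
so that $\Gamma_{ww'}=\Gamma_{w'}\circ\Gamma_w$. With $\gamma_k=\Gamma_{w_k}\gamma$ and $z(\gamma,\ba)=(y(\ba),\gamma(y(\ba)))$, we have
\begin{equation}\label{eq.conj}
T^{t_k}z(\gamma,\ba)=z(\gamma_k,S^k\ba).
\end{equation}
Fix $b$ with $2C_0jL^j\le e^{bj}$ for all $j\ge1$. By \ref{H1} and \ref{H2}, for $y,y'\in Y$ and $1\le j\le R_w$,
\begin{equation}\label{eq.crude}
d_X\bigl(g^j_{\theta_wy}x,\,g^j_{\theta_wy'}x'\bigr)\le\tfrac12e^{bj}\bigl(d_X(x,x')+d_\Omega(y,y')\bigr).
\end{equation}
For $\delta\in(0,\infty]$ set
\[
\ell_\delta(w,\gamma)=\log\sup_{y\in\theta_w(Y)}\Lip\bigl(g^{R_w}_y|_{B(\gamma(y),\delta)}\bigr),
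\qquad \ell(w,\gamma)=\lim_{\delta\to0}\ell_\delta(w,\gamma).
\]
These numbers lie in $[-\infty,bR_w]$, and $\ell_\infty(w)$ does not depend on $\gamma$. The definition gives
\begin{align}
d(\Gamma_w\gamma',\Gamma_w\gamma'')&\le e^{\ell_\delta(w,\gamma)}d(\gamma',\gamma'')&&\text{if }\gamma',\gamma''\in B(\gamma,\delta),\label{eq.l1}\\
\ell_\delta(w,\gamma')&\le\ell_{2\delta}(w,\gamma)&&\text{if }d(\gamma,\gamma')<\delta,\label{eq.l2}\\
\ell_\delta(ww',\gamma)&\le\ell_\delta(w,\gamma)+\ell_\rho(w',\Gamma_w\gamma)&&\text{if }\delta e^{\ell_\delta(w,\gamma)}\le\rho.\label{eq.l3}
\end{align}
In particular $\Gamma_w$ is continuous, $\ell(w,\cdot)$ is upper semicontinuous, and $\ell$ and $\ell_\infty$ are subadditive under concatenation. Moreover, $\Lip(\Gamma_w\gamma)\le e^{\ell_\infty(w)}\Lip(\theta_w)\Lip(\gamma)+\frac12e^{bR_w}$ by \eqref{eq.crude}. So, for nonempty $w$,
\begin{equation}\label{eq.U}
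U(\Gamma_w\gamma)\le\max\{U(\gamma)+h(w),\,bR_w\},\qquad h(w):=\ell_\infty(w)+\log\bigl(2\Lip(\theta_w)\bigr)\le bR_w .
\end{equation}

A probability measure $\nu$ on $\cG$ is \emph{stationary} if $\nu=\sum_a\pi_a(\Gamma_a)_*\nu$. Equivalently, $\nu\times\PP$ is invariant under $\widehat S(\gamma,\ba)=(\Gamma_{a_0}\gamma,S\ba)$. We call $\nu$ \emph{ergodic} if $\nu\times\PP$ is ergodic. Every stationary measure is an integral of ergodic ones~\cite{Ki}. Since the $\Gamma_a$ are continuous, limits of longer and longer time averages of the laws of $\gamma_k$ are stationary.

The next lemma passes from exponents along single orbits to estimates over whole cylinders.

\begin{lemma}\label{le.exp}
\leavevmode
\begin{enumerate}
\item $\lim_n\frac1n\int\EE\,\ell(w_n,\gamma)\,d\nu(\gamma)<0$ for every stationary measure $\nu$.
\item $\lim_n\frac1n\EE\,h(w_n)<0$, and $h(w_n)\to-\infty$ almost surely.
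\end{enumerate}
\end{lemma}

\begin{proof}
The limits exist in $[-\infty,\infty)$ by subadditivity.

(1) Since $\frac1n\EE\,\ell(w_n,\gamma)\le b\bar R$, Fatou's lemma allows us to assume that $\nu$ is ergodic. Set
\[
u_{N,k}(\gamma,\ba)=\log\sup_{y\in\theta_{w_{N+k}}(Y)}\Lip\bigl(g^{t_N}_y|_{B(\gamma(y),1/k)}\bigr)\le bt_N .
\]
As $k\to\infty$ this decreases to a function $u_N$. The cylinders shrink to $y(\ba)$, so $u_N\le\log L_{t_N}(z(\gamma,\ba))$. Also, $g_y^{t_N}$ maps $B(\gamma(y),1/k)$ into $B(\gamma_N(f^{t_N}y),e^{bt_N}/k)$, so $u_{N+N'}\le u_N+u_{N'}\circ\widehat S^N$. By Kingman's theorem, almost everywhere for $\nu\times\PP$,
\[
\inf_N\frac1N\int u_N\,d(\nu\times\PP)=\lim_N\frac{u_N}N\le\bar R\,\lambda(z(\gamma,\ba)).
\]
The left side is a constant, and it is negative by \ref{H4}. On the other hand, cutting $w_{jN+k}$ into $j$ blocks of length $N$ and a remainder gives
\[
\ell(w_{jN+k},\gamma)\le\sum_{i<j}u_{N,k}\circ\widehat S^{iN}+b(t_{jN+k}-t_{jN}).
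\]
Hence the limit in (1) is at most $\frac1N\int u_{N,k}\,d(\nu\times\PP)$ for all $N$ and $k$. Let $k\to\infty$ by monotone convergence, and take the infimum over $N$.

(2) The same argument over $(S,\PP)$, with every ball replaced by $X$, gives $\lim\frac1n\EE\,\ell_\infty(w_n)\le\bar R\Lambda$. By Kingman's theorem, $\frac1n\EE\log\Lip(\theta_{w_n})\to-\bar R\chi$. Both claims now follow from \ref{H3} and Kingman's theorem.
\end{proof}

Fix $N_1$ with $\EE\,h(w_{N_1})<-2$. Domination keeps the Lipschitz constants of the graphs tight.

\begin{lemma}\label{le.rough}
There are $r\in\cR$ and functions $Z_n$ of $w_n$, with $0\le Z_n\le bt_n$, such that
\[
U(\gamma_n)\le U(\gamma)+Z_n\ \text{ for all }\gamma\in\cG,\qquad \sup_n\PP(Z_n>u)\le r(u),\qquad \EE Z_n=o(n).
\]
Moreover, $\nu(U>u)\le r(u)$ for every stationary measure $\nu$.
\end{lemma}

\begin{proof}
Choose $M$ so that $\tilde h=\max\{h,-M\}$ satisfies $\EE\,\tilde h(w_{N_1})\le-2$. Write $w_n=v_1\dots v_jv'$, where the $v_s$ have length $N_1$ and $v'$ is shorter. Iterating \eqref{eq.U} gives
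\[
U(\gamma_n)\le\max\{U(\gamma)+H_j,\,H_j^*\}+bR_{v'},
\]
where $H_0=H_0^*=0$ and
\[
H_j=\sum_{s\le j}\tilde h(v_s),\qquad H^*_j=\max_{s\le j}\bigl(bR_{v_s}+H_j-H_s\bigr).
\]
Put $Z_n=\max\{H_j,H_j^*\}+bR_{v'}$. By Lemma~\ref{le.walk}, $\PP(\sup_s(H_s+s)>u)\le r(u)$. Reversing the order of the independent blocks, we get
\[
\PP(H^*_j>2u)\le\PP\Bigl(\sup_s(H_s+s)>u\Bigr)+\sum_{s\ge0}\PP(bt_{N_1}>u+s),
\]
and the right side belongs to $\cR$. This proves the tail bound. The variables $Z_n/n\le bt_n/n$ are uniformly integrable and tend to zero in probability, so $\EE Z_n=o(n)$. Finally, $H_j\to-\infty$ almost surely, so $(\nu\times\PP)(U(\gamma_n)>Z_n)\to0$. This gives the last claim, because $\gamma_n$ has law $\nu$.
\end{proof}

\subsection{Mean Contraction}
We now obtain contraction in a fixed finite time.

\begin{lemma}\label{le.unif}
For every $K\ge0$, we have $\limsup_n\frac1n\sup_{\gamma\in\cG_K}\EE\,\ell(w_n,\gamma)<0$.
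\end{lemma}

\begin{proof}
Put $\varphi_n(\gamma)=\EE\,\ell(w_n,\gamma)$. This function is upper semicontinuous and at most $bn\bar R$. Suppose that $\liminf_j\varphi_{n_j}(\gamma^j)/n_j\ge0$ for some $n_j\to\infty$ and $\gamma^j\in\cG_K$. Let $\nu_j$ be the average of the laws of $\Gamma_{w_k}\gamma^j$ over $0\le k<n_j$. The $\nu_j$ are tight by Lemma~\ref{le.rough}, so we may assume that they converge to a stationary measure $\nu$.

Fix $N$. Cut $w_n$ into blocks of length $N$, with a shorter piece at each end, and average over the $N$ possible offsets. This gives
\[
\varphi_n(\gamma)\le\frac1N\sum_{k=0}^{n-N}\EE\,\varphi_N(\gamma_k)+2bN\bar R .
\]
For each $M$, the function $\max\{\varphi_N,-M\}$ is bounded and upper semicontinuous. Its $\nu$-integral is therefore at least the upper limit of its $\nu_j$-integrals, which is nonnegative by the last display. Thus $\int\varphi_N\,d\nu\ge0$ for all $N$, contradicting Lemma~\ref{le.exp}.
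\end{proof}

We fix further constants in the following order. Choose $K\ge0$ with
\[
\EE\max\{h(w_{N_1}),\,bt_{N_1}-K\}\le-1,
\]
and put $A=bN_1\bar R+1$. By Lemmas~\ref{le.rough} and~\ref{le.unif}, there is $N_2$ with $\EE\,\ell(w_{N_2},\gamma)+A\,\EE Z_{N_2}<-2$ on $\cG_K$. By monotone convergence, \eqref{eq.l2} and compactness, there are $\rho\in(0,1]$ and $M_0$ such that
\[
\EE\max\{\ell_\rho(w_{N_2},\gamma),-M_0\}+A\,\EE Z_{N_2}\le-1\qquad\text{for all }\gamma\in\cG_K .
\]

Given two graphs $\gamma,\gamma'$, let $\widehat U=\max\{U(\gamma),U(\gamma')\}$. A \emph{synchronous step} applies one random word $w$ to both graphs. The length of $w$ and the \emph{cost} $\xi$ of the step are
\[
\begin{array}{lll}
|w|=N_1,&\xi=bR_w+A\max\{h(w),\,bR_w-K\},&\text{if }\widehat U>K,\\[2pt]
|w|=N_2,&\xi=\max\{\ell_\rho(w,\gamma),-M_0\}+AZ_{N_2}(w),&\text{if }\widehat U\le K.
\end{array}
\]
Let $\Delta$ denote the increment of a quantity during a step. By \eqref{eq.U} and Lemma~\ref{le.rough}, there is a constant $C$ such that
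\begin{equation}\label{eq.step}
\begin{gathered}
\EE\xi\le-1,\qquad|\xi|\le CR_w,\qquad \ell_\rho(w,\gamma)+A\Delta\widehat U\le\xi,\\
A\Delta\widehat U\le\xi\quad\text{if }\widehat U>K .
\end{gathered}
\end{equation}

\begin{proposition}\label{pr.local}
There is $c_0>0$ with the following property. Given $K',\eps>0$, there are $\delta,C>0$ such that, for each $\gamma\in\cG_{K'}$, with probability at least $1-\eps$,
\[
\ell_\delta(w_k,\gamma)\le C-c_0k\qquad\text{for all }k\ge0 .
\]
Almost surely on this event, with $y=y(\ba)$, we have $\diam g_y^n\bigl(B(\gamma(y),\delta)\bigr)\to0$.
\end{proposition}

\begin{proof}
Build $\ba$ by successive synchronous steps with $\gamma'=\gamma$. Let $N=\max\{N_1,N_2\}$, let $\xi_j$ be the cost of step $j$, and let $k_j\le Nj$ be the number of symbols retained in the first $j$ steps. We use Lemma~\ref{le.walk} and the fact that $R_{a_k}=o(k)$ almost surely. They give $u>0$, independent of $\gamma$, such that with probability at least $1-\eps$,
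\[
\xi_1+\dots+\xi_j\le u-j/2\quad\text{and}\quad bNR_{a_k}\le u+k/(4N)\qquad\text{for all }j,k .
\]
On this event, by \eqref{eq.step}, the values of $\ell_\rho$ in the first $j$ steps add up to at most $u+AK'-j/2$. Take $\delta=\rho e^{-u-AK'}$. Induction using \eqref{eq.l3} gives $\ell_\delta(w_{k_j},\gamma)\le u+AK'-j/2$. For $k_j\le k<k_{j+1}$, the remaining symbols add at most $u+k/(4N)$, and $j\ge k/N-1$. The first claim follows with $c_0=1/(4N)$. For $t_k\le n<t_{k+1}$, the diameter in the second claim is at most $2\delta e^{bR_{a_k}+C-c_0k}$, which tends to zero.
\end{proof}

\section{Physical Measures}\label{se.phys}

\subsection{Finiteness and Basins}
Let $\nu$ be an ergodic stationary measure. Consider the tower
\[
\bigl\{(\gamma,\ba,l):0\le l<R_{a_0}\bigr\}
\]
over $\widehat S$, with tower map $\widehat T$ and ergodic invariant probability measure $\hat\nu=\bar R^{-1}\,\nu\times\PP\times\text{counting}$. By \eqref{eq.conj}, the map $\Pi(\gamma,\ba,l)=T^lz(\gamma,\ba)$ satisfies $\Pi\circ\widehat T=T\circ\Pi$. Hence
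\[
\mu_\nu=\Pi_*\hat\nu
\]
is an ergodic $T$-invariant measure. Its marginal on $\Omega$ is ergodic and at least $m/\bar R$, so it equals $\eta$.

Call $(\gamma,\ba)$ \emph{$\nu$-generic} if $\frac1n\sum_{k<n}\delta_{\gamma_k}\to\nu$ weakly and $z(\gamma,\ba)\in B(\mu_\nu)$. Let $G_\nu(\gamma)$ be the $\PP$-probability of this event.

\begin{proposition}\label{pr.finite}
There are finitely many ergodic stationary measures. Their supports are disjoint, $G_\nu=1$ on the support of $\nu$, and $\sum_\nu G_\nu=1$ on $\cG$.
\end{proposition}

\begin{proof}
Take $\gamma\in\cG_{K'}$, and $\gamma'\in B(\gamma,\delta)$ with $\delta=\delta(K',\eps)$ from Proposition~\ref{pr.local}. On the event described there, $d(\gamma_k,\gamma_k')\to0$ and the $T$-orbits of $z(\gamma,\ba)$ and $z(\gamma',\ba)$ are asymptotic. So $(\gamma,\ba)$ is $\nu$-generic if and only if $(\gamma',\ba)$ is. Therefore
\begin{equation}\label{eq.equi}
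|G_\nu(\gamma)-G_\nu(\gamma')|\le\eps ,
\end{equation}
and $G_\nu$ is continuous. By Birkhoff's theorem $G_\nu=1$ at $\nu$-almost every point, hence on the support of $\nu$. It then vanishes on the support of any other ergodic stationary measure.

By Lemma~\ref{le.rough}, all these supports meet one compact set $\cG_{K'}$. By \eqref{eq.equi} with $\eps=1/2$, their intersections with it are mutually $\delta$-separated. Thus there are finitely many.

The sum $G=\sum_\nu G_\nu$ is bounded and continuous, and has integral $1$ for every stationary measure. Genericity is invariant under $\widehat S$, so $G(\gamma)=\EE\,G(\gamma_k)$ for all $k$. The averages of the laws of $\gamma_k$ are tight and accumulate on a stationary measure. Hence $G(\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.A}]
By Proposition~\ref{pr.finite}, for every $\gamma\in\cG$ and $m$-almost every $y$, the point $(y,\gamma(y))$ lies in $\bigcup_\nu B(\mu_\nu)$. Given $x\in X$, $i\in I$ and $0\le j<R_i$, the map $T^{R_i-j}$ sends $(f^j\theta_iy,x)$ to $(y,\gamma(y))$ for some $\gamma\in\cG$. Hence $(\omega,x)\in\bigcup_\nu B(\mu_\nu)$ for $\eta$-almost every $\omega$. By Fubini's theorem, every physical measure is one of the $\mu_\nu$.

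Conversely, take $\gamma$ in the support of $\nu$. By Proposition~\ref{pr.local}, with positive probability the whole set $\{y(\ba)\}\times B(\gamma(y(\ba)),\delta)$ lies in $B(\mu_\nu)$. Since $m\ll\eta$ and $m_X$ has full support, $\mu_\nu$ is physical.
\end{proof}

\subsection{Periodic Structure}
Fix an ergodic stationary measure $\nu$, with support $\cS\subset\cG$. Since all $\pi_a$ are positive, $\Gamma_a(\cS)\subset\cS$. Since $G_\nu=1$ on $\cS$, the set of all images $\Gamma_w\gamma$ is dense in $\cS$ for every $\gamma\in\cS$.

\begin{proposition}\label{pr.phase}
There are $p\ge1$, a graph $\gamma_*\in\cS$ and a locally constant function $\phi:\cS\to\ZZ/p\ZZ$ such that
\begin{enumerate}
\item $\phi(\Gamma_w\gamma)=\phi(\gamma)+R_w$ for all $\gamma\in\cS$ and all words $w$;
\item if $(\gamma,s),(\gamma',s')\in\cS\times\ZZ$ are \emph{compatible}, meaning that $\phi(\gamma)-s=\phi(\gamma')-s'$ in $\ZZ/p\ZZ$, then for every $\delta>0$ there are words $w,w'$ with
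\[
s+R_w=s'+R_{w'}\quad\text{and}\quad\Gamma_w\gamma,\ \Gamma_{w'}\gamma'\in B(\gamma_*,\delta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first find an attracting periodic graph. Take $\gamma\in\cS$, and $\delta_0$ from Proposition~\ref{pr.local} with $\eps=1/2$. Almost surely $\gamma_k$ returns infinitely often to $B(\gamma,\delta_0/4)$ and $h(w_k)\to-\infty$. So there is a nonempty word $v$ with
\[
d(\Gamma_v\gamma,\gamma)<\delta_0/4,\qquad\ell_{\delta_0}(v,\gamma)\le-\log2,\qquad h(v)<0 .
\]
Then $\Gamma_v$ is a contraction of $B(\gamma,\delta_0)$ into $B(\gamma,3\delta_0/4)$. By \eqref{eq.U}, the iterates $\Gamma_v^j\gamma$ stay in a compact subset of $\cS$. They therefore converge to a fixed point $\gamma_*\in\cS$ that attracts the ball. The set $W=\{\gamma'\in\cG:\Gamma_v^j\gamma'\to\gamma_*\}$ is open, and every graph in $\cS$ is sent into $W$ by some word.

Let $H$ be the set of residues $R_w\bmod R_v$ over the words $w$ with $\Gamma_w\gamma_*\in W$. If $w,w'$ are two such words, then so is $wv^jw'$ for large $j$. Hence $H$ is a subgroup of $\ZZ/R_v\ZZ$, generated by a divisor $p$ of $R_v$.

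For $\gamma\in\cS$, put $\phi(\gamma)=-R_w\bmod p$, where $w$ is any word with $\Gamma_w\gamma\in W$. To see that this is well defined, let $w'$ be another such word. By density, there is a word $w''$ for which $\Gamma_{w''}\gamma_*$ is so close to $\gamma$ that both $w$ and $w'$ send it into $W$. Then $p$ divides both $R_{w''}+R_w$ and $R_{w''}+R_{w'}$. The function $\phi$ is locally constant because $W$ is open, and (1) follows from the definition.

For (2), choose $w,w'$ sending $\gamma,\gamma'$ into $W$. Compatibility gives $s+R_w\equiv s'+R_{w'}\pmod p$. Replace $w$ by $wv^jw''$, where $w''$ represents a suitable element of $H$ and $j$ is large. The congruence then holds modulo $R_v$, and still $\Gamma_w\gamma\in W$. Appending suitable large powers of $v$ to both words gives equality and brings both graphs into $B(\gamma_*,\delta)$.
\end{proof}

\section{Decay of Correlations}\label{se.DC}

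We keep $\nu$, $\cS$, $p$, $\phi$ and $\gamma_*$ as above, and fix $q\in(0,1]$.

\subsection{Coupling}
For $\|\Psi\|_{q,X}\le1$, put $I_n(\gamma)=\EE\,\Psi(T^nz(\gamma,\ba))$. The following is the main estimate.

\begin{proposition}\label{pr.coupling}
There are $\eps\in(0,1)$ and $r\in\cR$, independent of $\Psi$, such that
\[
|I_{n-s}(\gamma)-I_{n-s'}(\gamma')|\le r(n)
\]
whenever $(\gamma,s),(\gamma',s')\in\cS\times\ZZ$ are compatible and $s,s',U(\gamma),U(\gamma')\in[0,\eps n]$.
\end{proposition}

\begin{proof}
We feed symbols to two copies of the system. A copy in state $(\gamma,s)$ that receives a word $w$ moves to $(\Gamma_w\gamma,s+R_w)$, and we call $s$ its \emph{clock}. This preserves compatibility. For the current states, put
\[
D=s-s',\qquad
d_*=\begin{cases}\min\{d(\gamma,\gamma'),\rho\}&\text{if }D=0,\\ \rho&\text{if }D\ne0,\end{cases}
\qquad
V=\log d_*+A\widehat U+A'|D|,
\]
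where $A'=2(Ab\bar R+1)$. Fix $D_0\ge1$ with $\EE(R_{a_0}-D_0)^+\le1/4$.

For each pair of states we define a step, using a bounded number of fresh symbols, and a cost $\xi$ such that
\begin{equation}\label{eq.drift}
V_{\rm new}\le V+\xi\qquad\text{and}\qquad\EE\xi\le-1 .
\end{equation}
The value $V=-\infty$ is allowed. There are three cases.

\smallskip
\noindent\emph{Case 1: $|D|>D_0$.} Give one symbol $a$ to the copy with the smaller clock. Then $d_*$ does not increase, $\Delta\widehat U\le bR_a$ and $\Delta|D|\le2(R_a-D_0)^+-R_a$. The last quantity has mean at most $-1/2$. So \eqref{eq.drift} holds with
\[
\xi=AbR_a+A'\bigl(2(R_a-D_0)^+-R_a\bigr).
\]

\smallskip
\noindent\emph{Case 2: $|D|\le D_0$, and either $d_*<\rho$ or $\widehat U>K$.} Perform a synchronous step, with its cost $\xi$. Then $D$ is unchanged. If $d_*<\rho$, then $d_*$ is multiplied by at most $e^{\ell_\rho(w,\gamma)}$, by \eqref{eq.l1}. If $d_*=\rho$, then $d_*$ does not increase and $\widehat U>K$. In both situations \eqref{eq.drift} follows from \eqref{eq.step}.

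\smallskip
\noindent\emph{Case 3: $|D|\le D_0$, $\widehat U\le K$ and $d_*=\rho$.} Take $\delta,C$ from Proposition~\ref{pr.local} for the graph $\gamma_*$ and probability $1/2$. Proposition~\ref{pr.phase} gives words $w,w'$ that equalise the clocks and send both graphs into $B(\gamma_*,\delta)$. The same words work for nearby graphs. The compatible triples $(\gamma,\gamma',D)$ with $\widehat U\le K$ and $|D|\le D_0$ form a compact set, so we can choose $(w,w')$ measurably from a finite list.

Give the two copies independent random words $\tilde w,\tilde w'$ of lengths $|w|,|w'|$. Then give both the same random word $\hat w$, of a length $N_3$ to be chosen. The event
\[
E=\bigl\{\tilde w=w,\ \tilde w'=w',\ \ell_\delta(\hat w,\gamma_*)\le C-c_0N_3\bigr\}
\]
has probability at least some $\pi_0>0$, independent of the states and of $N_3$. On $E$ the new clocks agree and the new distance is at most $2\delta e^{C-c_0N_3}$. Off $E$, the quantity $d_*$ does not increase. Hence $V_{\rm new}\le V+\xi$ with
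\[
\xi=\bigl(C+\log(2\delta/\rho)-c_0N_3\bigr)\mathbf 1_E+(Ab+A')(R_{\tilde w}+R_{\tilde w'})+AZ_{N_3}(\hat w).
\]
By Lemma~\ref{le.rough}, $\EE\xi\le-\pi_0c_0N_3+o(N_3)$, uniformly in the states. We fix $N_3$ so that $\EE\xi\le-1$.

\smallskip
Now iterate. Let every step draw the same number $N$ of fresh symbols, enough for all three cases, and let $Q_j$ be the sum of their return times at step $j$. The $Q_j$ are independent with the law of $t_N$, and we write $\bar Q$ for their mean. The cost $\xi_j$ of step $j$ is bounded in absolute value by a constant times $Q_j$. In step $j$ each clock advances by at most $Q_j$, and their sum advances by at least $1$. Set
\[
c_1=\frac1{16\bar Q},\qquad\eps=\frac{c_1}{A+A'+1},\qquad\kappa=\min\Bigl\{\frac14,\frac{c_1}{2b}\Bigr\}.
\]
Let $J\le3n$ be the first step after which one of the clocks is at least $(1-\kappa)n$. After step $J$, give both copies the same independent infinite sequence of symbols. The full sequences $\ba$ and $\ba'$ received by the two copies each have law $\PP$.

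The function $n\,\PP(t_N>\kappa n)$ is bounded by an element of $\cR$. Together with Lemma~\ref{le.walk}, this shows that outside an event of probability at most $r(n)$,
\[
\sum_{j\le J}\xi_j\le\eps n-\frac J2,\qquad\sum_{j\le J}Q_j\le\eps n+2J\bar Q,\qquad Q_J\le\kappa n .
\]
The second inequality gives $(1-\kappa)n\le2\eps n+2J\bar Q$, so $J\ge4c_1n$. Initially $V\le(A+A')\eps n$. The first inequality therefore gives $V\le-c_1n$ after step $J$. For large $n$ this forces $d_*<\rho$. Thus the clocks agree and the graphs are at distance at most $e^{-c_1n}$. By the third inequality, the common clock lies in $[(1-\kappa)n,n]$.

Return to the initial states $(\gamma,s)$ and $(\gamma',s')$. The two copies receive the same symbols after step $J$, so by \eqref{eq.conj} the points $T^{n-s}z(\gamma,\ba)$ and $T^{n-s'}z(\gamma',\ba')$ lie in the same fibre. Their distance is at most $e^{b\kappa n-c_1n}\le e^{-c_1n/2}$. Taking expectations,
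\[
|I_{n-s}(\gamma)-I_{n-s'}(\gamma')|\le2r(n)+e^{-qc_1n/2}.\qedhere
\]
\end{proof}

\subsection{Correlation Estimate}

\begin{proof}[Proof of Theorem~\ref{th.B}]
We have $\mu=\mu_\nu$ for some ergodic stationary $\nu$. The function $\phi(\gamma)+l$ on the tower increases by $1$ modulo $p$ under $\widehat T$. Let $\hat\nu^{(i)}$ be the normalised restriction of $\hat\nu$ to the set where it equals $i$, and put $\mu^{(i)}=\Pi_*\hat\nu^{(i)}$. Then $T_*\mu^{(i)}=\mu^{(i+1)}$ and $\mu=\frac1p\sum_i\mu^{(i)}$.

Let $\|\Phi\|_q,\|\Psi\|_{q,X}\le1$ and let $n$ be large. We work under $\hat\nu^{(i)}\le p\hat\nu$. With $\eps$ from Proposition~\ref{pr.coupling}, put
\[
k=\Bigl\lfloor\frac{\eps n}{(b+1)(2\bar R+1)}\Bigr\rfloor ,
\]
and let $\cF$ be the $\sigma$-algebra generated by $\gamma$, $l$ and $w_k$. Fix $\eps_1\in(0,1)$ with $e^{(b+1)\eps_1}\sigma<1$, and consider the event
\[
E=\bigl\{U(\gamma)\le\eps_1k,\quad R_{a_0}\le\eps_1k,\quad t_k-t_1\le2\bar Rk\bigr\}\in\cF .
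\]
Its complement has probability at most $r(n)$. For the first condition this is Lemma~\ref{le.rough}. For the second, it follows from $\hat\nu(R_{a_0}>u)=\bar R^{-1}\EE(R_{a_0}\mathbf 1_{R_{a_0}>u})$. For the third, apply Lemma~\ref{le.walk} to $R_{a_j}-\frac32\bar R$, $j\ge1$.

On an atom of $\cF$, the point $y(S\ba)$ ranges in a set of diameter at most $\sigma^{k-1}\diam Y$. By \ref{H1} and \eqref{eq.crude}, the image under $\Pi$ of an atom contained in $E$ has diameter $O(e^{(b+1)\eps_1k}\sigma^k)$. Hence $\Phi\circ\Pi$ differs in $L^1$ by at most $r(n)$ from its conditional expectation $\bar\Phi$ given $\cF$.

On $E$, put $s=t_k-l$. Then $s$ and $U(\gamma_k)\le U(\gamma)+bt_k$ both lie in $[0,\eps n]$. Given $\cF$, the sequence $S^k\ba$ has law $\PP$. So by \eqref{eq.conj}, the conditional expectation $\bar\Psi$ of $\Psi\circ T^n\circ\Pi$ given $\cF$ equals $I_{n-s}(\gamma_k)$ on $E$. Moreover $\phi(\gamma_k)-s=\phi(\gamma)+l=i$, so all the pairs $(\gamma_k,s)$ that occur are compatible. By Proposition~\ref{pr.coupling}, $\bar\Psi$ oscillates by at most $r(n)$ on $E$. It therefore differs in $L^1$ by at most $r(n)$ from its mean $\int\Psi\,d\mu^{(i+n)}$. Consequently,
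\[
\int\Phi\cdot\Psi\circ T^n\,d\mu^{(i)}=\int\bar\Phi\,\bar\Psi\,d\hat\nu^{(i)}+O(r(n))
=\int\Phi\,d\mu^{(i)}\int\Psi\,d\mu^{(i+n)}+O(r(n)).\qedhere
\]
\end{proof}

\subsection{Synchronising Fibres}
The next criterion gives uniqueness and aperiodicity.

\begin{proposition}\label{pr.sync}
Assume \ref{H1}--\ref{H4} and $\gcd\{R_i\}=1$. Suppose that, for all $\gamma,\gamma'\in\cG$,
\[
d_X\bigl(g^n_y\gamma(y),g^n_y\gamma'(y)\bigr)\to0\qquad\text{for $m$-almost every }y.
\]
Then $T$ has a unique physical measure, and it satisfies \eqref{eq.DC}.
\end{proposition}

\begin{proof}
Put $y_k=y(S^k\ba)$ and $w=a_k\dots a_{k+j-1}$, so that $y_k\in\theta_w(Y)$. Then
\[
d(\gamma_{k+j},\gamma'_{k+j})\le e^{bR_w}d_X\bigl(\gamma_k(y_k),\gamma'_k(y_k)\bigr)+e^{h(w)}\bigl(\Lip(\gamma_k)+\Lip(\gamma'_k)\bigr)\diam Y .
\]
For large $j$ the second term is small in probability, uniformly in $k$, by Lemmas~\ref{le.exp} and~\ref{le.rough}. For fixed $j$ the first term tends to zero in probability. Thus $d(\gamma_k,\gamma_k')\to0$ in probability. By tightness, there is a sequence of words along which the images of $\gamma$ and $\gamma'$ converge to a common limit in $\cG$.

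Hence the supports of any two ergodic stationary measures meet, and there is only one such measure. For $\gamma,\gamma'$ in its support, Proposition~\ref{pr.phase}(1) and the local constancy of $\phi$ give $\phi(\gamma)=\phi(\gamma')$. So $p$ divides every $R_i$, and $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.C}]
Since $\Lambda<0<\chi$ and $L_n(\omega,x)\le L_n(\omega)$, both \ref{H3} and \ref{H4} hold. Also $\diam g_\omega^n(X)\to0$ for $m$-almost every $\omega$, hence for $\eta$-almost every $\omega$. Proposition~\ref{pr.sync} gives a unique physical measure $\mu$, satisfying (3). By Theorem~\ref{th.A}, its basin meets almost every fibre, so it contains almost every fibre. An invariant measure with marginal $\eta$ thus gives full mass to $B(\mu)$, and equals $\mu$ by dominated convergence.

For the last claim in (2) we argue as in~\cite{AB}. If $\omega\in B(\eta)$, every limit of the empirical measures of $(\omega,x)$ has marginal $\eta$. It gives no mass to the discontinuities of $T$, so it is invariant and equals $\mu$. The reverse inclusion follows by projecting to $\Omega$.
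\end{proof}

\part{Applications and Counterexamples}

We first treat two families over intermittent maps for which \eqref{eq.AB} fails. We then construct the examples of Theorem~\ref{th.D}.

\section{Intermittent Base Maps}\label{se.LSV}

For $\alpha\in(0,1)$, consider the Liverani--Saussol--Vaienti map of $[0,1]$,
\[
f_\alpha(\omega)=\begin{cases}\omega(1+2^\alpha\omega^\alpha),&\omega\le1/2,\\2\omega-1,&\omega>1/2.\end{cases}
\]
We use the following facts from~\cite{LSV,Y,Th}. The first return map to $Y=(1/2,1]$ satisfies \ref{H1} for normalised Lebesgue measure, with $\gcd\{R_i\}=1$ and $m(R>n)\asymp n^{-1/\alpha}$. The invariant measure $\eta_\alpha$ has a decreasing density $\varrho(\omega)\asymp\omega^{-\alpha}$, and $\omega^{1+\alpha}\varrho(\omega)$ is increasing. Here $\chi=\int\log f_\alpha'\,d\eta_\alpha$.

The weight of the right branch in \eqref{eq.AB} is
\begin{equation}\label{eq.weight}
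p_2(\omega)=\frac{\varrho((\omega+1)/2)}{2\varrho(\omega)},
\end{equation}
which tends to $0$ as $\omega\to0$. So, for $C^1$ fibre maps with Lipschitz constants bounded away from zero, \eqref{eq.AB} implies $\Lip(g_0)<1$.

\subsection{Expansion at the Neutral Fixed Point}

\begin{maincorollary}
Let $f=f_\alpha$, let $X$ be a compact connected Riemannian manifold, and let $(\omega,x)\mapsto g_\omega(x)$ be $C^1$. Suppose that $\int\log\Lip(g^N_\omega)\,d\eta_\alpha<0$ for some $N\ge1$. Then $T$ has a unique physical measure, its basin has full volume, and \eqref{eq.DC} holds with $r(n)=Cn^{1-1/\alpha}$. This order is optimal.
\end{maincorollary}

\begin{proof}
We have $L_n(\omega)=\Lip(g^n_\omega)$ outside a countable set, so $\Lambda<0$ by Kingman's theorem. Apply Corollary~\ref{co.C}. The order $n^{1-1/\alpha}$ is attained by Lipschitz observables depending only on $\omega$, by~\cite{G}.
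\end{proof}

For example, take $X=[-1,1]$ and $g_\omega(x)=\sin(2\pi\omega+c(\omega)x)$, where $c>0$ is $C^1$ and $\int\log c\,d\eta_\alpha<0$. The expansion $\Lip(g_0)=c(0)$ at the neutral point can be arbitrarily large.

\subsection{Projective Cocycles}
Let $\mathsf A:[0,1]\to SL_2(\mathbb R)$ be Lipschitz on $[0,1/2]$ and on $(1/2,1]$. Let $\lambda_{\mathsf A}$ be the top Lyapunov exponent of the cocycle $\mathsf A^n$ over $(f_\alpha,\eta_\alpha)$, and let $g_\omega$ be the action of $\mathsf A(\omega)$ on the projective line. Here $\Lip(g_\omega^n)\ge1$ for all $\omega$ and $n$.

\begin{maincorollary}
Suppose that $0<2\lambda_{\mathsf A}<\chi$ and that $\mathsf A(1)$ has no real eigenvector. Then $T$ has a unique physical measure, its basin has full area, and \eqref{eq.DC} holds with $r(n)=Cn^{1-1/\alpha}$.
\end{maincorollary}

\begin{proof}
For almost every $\omega$ we have $L_n(\omega)=\|\mathsf A^n(\omega)\|^2$, and $L_n(\omega,x)=\|\mathsf A^n(\omega)x\|^{-2}$ for unit vectors $x$. Thus $\Lambda=2\lambda_{\mathsf A}$ and \ref{H3} holds. Moreover, $\lambda(\omega,x)=-2\lambda_{\mathsf A}$ unless $x$ is the stable Oseledets direction $E^s(\omega)$.

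If \ref{H4} failed, some $\gamma\in\cG$ would equal $E^s$ almost everywhere on $Y$. By continuity, $\mathsf A(y)\gamma(y)=\gamma(f_\alpha y)$ for all $y\in(3/4,1]$. This is impossible at $y=1$, so \ref{H4} holds. Proposition~\ref{pr.local} now shows that every $\gamma\in\cG$ differs from $E^s$ almost everywhere. Two directions different from $E^s(y)$ are asymptotic, so Proposition~\ref{pr.sync} applies.
\end{proof}

For an explicit case, let $\mathsf A=\operatorname{diag}(e^s,e^{-s})$ on $[0,1/2]$, with $0<2s<\chi$, and let $\mathsf A$ be a fixed rotation of infinite order on $(1/2,1]$. Then $\lambda_{\mathsf A}\le s$. The matrices associated with the symbols of Lemma~\ref{le.iid} are independent, have integrable logarithmic norm, and generate an unbounded strongly irreducible group. So $\lambda_{\mathsf A}>0$ by Furstenberg's theorem~\cite{F}.

\section{Two Counterexamples}\label{se.counter}

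\subsection{Without Domination}
We prove Theorem~\ref{th.D}(1). The idea is that a fibre which expands faster than the base can read future symbols in advance and store them in a way that no Lipschitz graph can imitate.

Write $|w\wedge w'|$ for the length of the common prefix of two sequences. Let $f$ be the shift on $\Omega=\{0,1\}^{\{0,1,\dots\}}$, with the fair coin measure and $d_\Omega(\omega,\omega')=4^{-|\omega\wedge\omega'|}$. Then \ref{H1} holds with $Y=\Omega$ and $R\equiv1$.

Let $\cW$ be the compact space of finite (possibly empty) and infinite binary sequences, with $d_\cW(w,\tilde w)=2^{-|w\wedge\tilde w|}$ for $w\ne\tilde w$. On $\cW^2$, put
\[
d_X\bigl((w,w'),(\tilde w,\tilde w')\bigr)=\begin{cases}d_\cW(w,\tilde w),&w\ne\tilde w,\\16^{-|w|}d_\cW(w',\tilde w'),&w=\tilde w.\end{cases}
\]
Identify points at distance zero, so that $w'$ is irrelevant when $w$ is infinite. Add a point $o$ at distance $1$ from all the others. The result is a compact ultrametric space $X$. Define
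\begin{align*}
g_\omega(o)&=(\emptyset,\emptyset)&&\text{if }\omega_0=1,\\
g_\omega(\omega_0w,\,w')&=(w,w'),\\
g_\omega(\emptyset,w')&=(w',\ \omega_{k+2}\dots\omega_{2k+2})&&\text{if }\omega_0=1,\text{ where }k=|w'|,
\end{align*}
and let the image be $o$ in all remaining cases. Thus the first sequence is checked against the base, one letter at a time. When it is empty, which we call a \emph{decision time}, a coin decides whether to return to $o$ or to continue with the second sequence.

Each $g_\omega$ is $16$-Lipschitz. Indeed, distinct points at distance less than $1$ obey the same rule, the second rule multiplies distances by $2$ or $16$, and the third preserves them. If $\omega,\omega'$ first differ at a position $i\ge1$, then $g_\omega(x)\neq g_{\omega'}(x)$ only under the third rule with $i\le2k+2$. The distance is then at most $16^{-k}\le16\cdot4^{-i}$. So \ref{H2} holds and $T$ is continuous.

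We check \ref{H4}. Given $\gamma\in\cG$, the set of $\omega$ for which the orbit of $(\omega,\gamma(\omega))$ visits $\Omega\times\{o\}$ is open, and $\lambda=-\infty$ at such points. Suppose that this set is empty, and write $\gamma(\omega)=(w,w')$.
\begin{itemize}
\item If both sequences are finite for some $\omega$, then $\gamma$ is constant on a cylinder. All its points have the same infinite set of decision times. Placing a $0$ at a late one produces a visit, a contradiction.
\item Otherwise, since no check ever fails, there is a cylinder on which either $w=\omega$, or $w$ is a fixed finite sequence and $w'=f^{|w|+1}(\omega)$. On this cylinder $d_X(\gamma(\omega),\gamma(\omega'))\ge c\,2^{-|\omega\wedge\omega'|}$ for some $c>0$, so $\gamma$ is not Lipschitz.
\end{itemize}
Hence the set is nonempty, and \ref{H4} holds.

Along an orbit starting in $\Omega\times\{o\}$, the stored sequences are always correct. The first return time to this set is therefore a stopping time. It equals $1$ with probability $1/2$, and $2+j(j+1)/2$ with probability $2^{-j-2}$ for $j\ge0$. Successive excursions are independent, and their lengths are aperiodic with finite mean. They define a mixing invariant probability measure $\mu$, which is physical because $o$ is isolated.

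The indicator $\Phi$ of $\Omega\times\{o\}$ is Lipschitz, and $\corr_\mu(\Phi,\Phi\circ T^n)=u_\infty|u_n-u_\infty|$, where $u_n$ is the renewal sequence and $u_\infty>0$ its limit. The generating function $F$ of the return time has radius of convergence $1$, and $\sum u_nz^n=1/(1-F(z))$. If $u_n-u_\infty$ decayed exponentially, then $(1-z)\sum u_nz^n$ would be analytic and nonzero at $z=1$. So $F$ would extend analytically to $z=1$, contradicting Pringsheim's theorem. \qed

\subsection{Without Nonuniform Expansion}
We prove Theorem~\ref{th.D}(2). Here long stays near a neutral fixed point make the fibre record high frequencies of an isometric direction of the base.

Take $\alpha=1/2$, $\mathbb T=\mathbb R/\ZZ$ and $\vartheta=\sum_{j\ge1}2^{-3^j}$. On $\Omega=[0,1]^2\times\mathbb T$, let
\[
f(u,v,t)=\bigl(f_\alpha(u),\ 2v\bmod1,\ t+e(v)\vartheta\bigr),
\]
where $e(v)=1$ for $v<1/2$ and $e(v)=-1$ otherwise. This map preserves $\eta=\eta_\alpha\times\mathrm{Leb}\times\mathrm{Leb}$. Let $X=\mathbb D\times[0,1]$, with $\mathbb D\subset\mathbb C$ the closed unit disc, and
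\[
g_{(u,v,t)}(x,x')=\begin{cases}(x^2,\,x'),&u\le1/2,\\(e^{2\pi it},\,\kappa x'),&u>1/2.\end{cases}
\]
The Lipschitz constants are $2$ and $\kappa$. We fix $\kappa\in(0,1)$ so small that $\int\log\Lip(g_\omega)\,d\eta<0$.

The base has four full $C^1$ branches with $1$-Lipschitz inverses, $\eta$ is equivalent to volume, and $g$ is Lipschitz in $\omega$ on each branch. The properties of $\varrho$ give $|\varrho'(u)|\le(1+\alpha)\varrho(u)/u$, hence $|(1/\varrho)'(u)|=O(u^{\alpha-1})$. So by \eqref{eq.weight} the weights are $\alpha$-H\"older. This verifies (A1), (A2) and (A4) of~\cite{AB}.

\subsubsection*{The base}
Let $\|\cdot\|$ denote distance to $\ZZ$. Given $k\ge1$, let $n_j=2^{3^j}$ be the first of these numbers with $n_j\ge2k$, so that $n_j\le8k^3$. Then $\vartheta$ is within $2n_j^{-3}$ of an odd multiple of $1/n_j$. Hence
\[
\|k\vartheta\|\ge n_j^{-1}-n_j^{-2}\ge(16k^3)^{-1}.
\]
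Applying this to $2k$ gives $|\cos2\pi k\vartheta|\le e^{-ck^{-6}}$. Approximate $\varphi\in C^q(\mathbb T)$ by its Fej\'er mean of order $\lfloor n^{1/7}\rfloor$. For independent fair signs $e_j$, we obtain
\[
\sup_t\Bigl|\EE\,\varphi\bigl(t+\vartheta(e_1+\dots+e_n)\bigr)-\int\varphi\Bigr|\le C_qn^{-q/7}\|\varphi\|_q .
\]
Let $\cL_1$ and $\cL_2$ be the normalised transfer operators of the $u$-factor and of the $(v,t)$-factor. The function $\cL_2^{2n}\varphi$ is an average over the $2n$ leading binary digits of a preimage of $v$. The first $n$ digits determine that preimage up to $2^{-n}$, and the last display applies to the other $n$. Therefore $\|\cL_2^n\varphi-\int\varphi\|_\infty\le C_qn^{-q/7}\|\varphi\|_q$. By~\cite{Y}, $\|\cL_1^n\varphi-\int\varphi\,d\eta_\alpha\|_{L^1}\le C_qn^{-1}\|\varphi\|_q$.

For $\varphi\in C^q(\Omega)$, let $\bar\varphi$ be its average over $u$. Then
\[
\cL_2^n\cL_1^n\varphi-\int\varphi\,d\eta=\cL_2^n(\cL_1^n\varphi-\bar\varphi)+\Bigl(\cL_2^n\bar\varphi-\int\varphi\,d\eta\Bigr).
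\]
Since $\cL_2$ does not increase $L^1$ norms, this gives the stated decay for $f$.

\subsubsection*{The skew-product}
Let $(u_k,v_k,t_k)_{k\in\ZZ}$ be a stationary two-sided orbit of $(f,\eta)$. Let $l_k$ be the number of consecutive indices $k-1,k-2,\dots$ at which $u\le1/2$. Any stationary orbit of $T$ above it must satisfy
\[
x_k=\exp\bigl(2\pi i\,2^{l_k}t_{k-l_k-1}\bigr),\qquad x_k'=0 .
\]
This formula defines the unique invariant measure $\mu$ with marginal $\eta$.

Take $\Phi=\operatorname{Re}x$. The sequence $(u_k)$, the signs $e(v_k)$ and the uniform variable $t_0$ are independent. Integrating first in $t_0$, we find $\EE x_0=\EE(x_0x_n)=0$ and
\[
\int\Phi\cdot\Phi\circ T^n\,d\mu=\frac12\operatorname{Re}\EE(\bar x_0x_n)=\frac12\sum_{l\ge0}\PP(l_0=l_n=l)\cos^n(2\pi2^l\vartheta).
\]
For even $n$, all terms are nonnegative. Take $l=3^j$ and $n=2^l$. Then $\|2^l\vartheta\|\le2n^{-2}$, so the corresponding cosine factor tends to $1$ as $j\to\infty$.

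Also $\PP(l_0=l_n=l)=\eta_\alpha(E_l\cap f_\alpha^{-n}E_l)$, where $E_l=\{R>l\}\subset(1/2,1]$ is an interval of length $\asymp l^{-2}$. Bound its indicator from below by a function with Lipschitz norm $O(l^2)$ and integral at least $\eta_\alpha(E_l)/2$. The decay of correlations of $f_\alpha$ then gives, for large $j$,
\[
\eta_\alpha(E_l\cap f_\alpha^{-n}E_l)\ge\tfrac12\eta_\alpha(E_l)^2-O(l^2/n)\ge c\,l^{-4}.
\]
Since $l=\log_2n$, the proof is complete. \qed

\appendix
\section{A Random Walk Lemma}

We reduce the estimate used above to the following classical facts. Let $\zeta_j$ be independent and identically distributed, with finite negative mean, and let $M=\sup_k(\zeta_1+\dots+\zeta_k)$. Then $M$ is almost surely finite. If $\EE e^{s\zeta_1}<\infty$ for some $s>0$, then $M$ has an exponential tail. If the integrated tail $\int_u^\infty\PP(\zeta_1>s)\,ds$ is subexponential, then $\PP(M>u)$ is asymptotic to a constant multiple of it; see~\cite{V} or~\cite[Chapter~5]{FKZ}. The last hypothesis holds when $\PP(\zeta_1>s)$ is asymptotic to $Cs^{-\beta}$ with $\beta>1$, or to $Ce^{-cs^\tau}$ with $0<\tau<1$.

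\begin{lemma}\label{le.walk}
Let $Q_j$ and $\xi_j$ be adapted to a filtration $(\cF_j)$. Suppose that $Q_j$ is independent of $\cF_{j-1}$ and has the law of $t_N=R_{a_0}+\dots+R_{a_{N-1}}$, and that
\[
|\xi_j|\le CQ_j,\qquad\EE(\xi_j\mid\cF_{j-1})\le-c<0 .
\]
Then there is $r\in\cR$, depending only on $C$, $c$ and the law of $t_N$, such that
\[
\PP\Bigl(\sup_k(\xi_1+\dots+\xi_k)>u\Bigr)\le r(u).
\]
\end{lemma}

\begin{proof}
In the first two rows of the table, Lemma~\ref{le.iid} shows that $t_N$ is stochastically dominated by a variable $Q^*$ whose tail is exactly $\min\{1,C'u^{-\beta}\}$ or $\min\{1,C'e^{-c'u^\tau}\}$. In the third row, take $Q^*=t_N$. Choose $M_1$ with $C\,\EE(Q^*\mathbf 1_{Q^*>M_1})\le c/4$, and write
\[
\xi_j\le\bigl(\xi_j\mathbf 1_{Q_j\le M_1}+c/2\bigr)+\bigl(CQ_j\mathbf 1_{Q_j>M_1}-c/2\bigr)=:\xi'_j+\xi''_j .
\]
The $\xi_j'$ are uniformly bounded and have conditional mean at most $-c/4$. So $\exp(s\sum_{j\le k}\xi_j')$ is a supermartingale for small $s>0$, and $\PP(\sup_k\sum_{j\le k}\xi'_j>u)\le e^{-su}$. The $\xi''_j$ are independent and stochastically dominated by $CQ^*\mathbf 1_{Q^*>M_1}-c/2$, which has negative mean. By the facts recalled above, the tail of $\sup_k\sum_{j\le k}\xi''_j$ belongs to $\cR$.
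\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. F. Alves and W. Bahsoun, \emph{Decay of correlations for partially hyperbolic skew-products}, arXiv:2607.21516.

\bibitem{AM} J. F. Alves and J. S. Matias, \emph{Young structures for partially hyperbolic systems with mostly contracting central direction}, arXiv:2503.21429.

\bibitem{AP} J. F. Alves and V. Pinheiro, \emph{Slow rates of mixing for dynamical systems with hyperbolic structures}, J. Stat. Phys. 131 (2008).

\bibitem{AGP} V. Ara\'ujo, S. Galatolo and M. J. Pacifico, \emph{Decay of correlations for maps with uniformly contracting fibers and logarithm law for singular hyperbolic attractors}, Math. Z. 276 (2014).

\bibitem{BM} P. G. Barrientos and D. Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem{BV} C. Bonatti and M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, Israel J. Math. 115 (2000).

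\bibitem{Ca} A. Castro, \emph{Backward inducing and exponential decay of correlations for partially hyperbolic attractors}, Israel J. Math. 130 (2002).

\bibitem{D} D. Dolgopyat, \emph{On dynamics of mostly contracting diffeomorphisms}, Comm. Math. Phys. 213 (2000).

\bibitem{DFM} A. Durmus, G. Fort and \'E. Moulines, \emph{Subgeometric rates of convergence in Wasserstein distance for Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary, \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed., Springer, 2013.

\bibitem{F} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{G} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004).

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011).

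\bibitem{Ki} Y. Kifer, \emph{Ergodic Theory of Random Transformations}, Birkh\"auser, 1986.

\bibitem{Kl} B. R. Kloeckner, \emph{Extensions with shrinking fibers}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{Ko} A. Korepanov, \emph{Rates in almost sure invariance principle for dynamical systems with some hyperbolicity}, Comm. Math. Phys. 363 (2018).

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Explicit coupling argument for non-uniformly hyperbolic transformations}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019).

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem{S} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002).

\bibitem{Th} M. Thaler, \emph{Estimates of the invariant densities of endomorphisms with indifferent fixed points}, Israel J. Math. 37 (1980).

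\bibitem{UVYY} R. Ures, M. Viana, F. Yang and J. Yang, \emph{Maximal transverse measures of expanding foliations}, arXiv:2212.05172.

\bibitem{V} N. Veraverbeke, \emph{Asymptotic behaviour of Wiener--Hopf factors of a random walk}, Stochastic Process. Appl. 5 (1977).

\bibitem{Y} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).

\bibitem{Z} R. Zweim\"uller, \emph{Measure preserving transformations similar to Markov shifts}, Israel J. Math. 173 (2009).

\end{thebibliography}

\end{document}
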